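\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ctl}{\mathtt{ctl}}
\newcommand{\msg}{\mathtt{msg}}
\newcommand{\trans}{\mathtt{trans}}
\newcommand{\cand}{\mathtt{cand}}
\newcommand{\ready}{\mathtt{ready}}
\newcommand{\chosen}{\mathtt{chosen}}
\newcommand{\test}{\mathtt{test}}
\newcommand{\before}{\mathtt{before}}
\newcommand{\clash}{\mathtt{clash}}
\newcommand{\src}{\mathtt{src}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ban}{\mathrm{ban}}
\newcommand{\Other}{\mathrm{Other}}
\newcommand{\send}{\mathrm{send}}
\newcommand{\scan}{\mathrm{scan}}
\newcommand{\recv}{\mathrm{recv}}
\newcommand{\nil}{\mathrm{nil}}
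\newcommand{\Sig}{\Sigma_{\mathrm{mp}}}

\begin{document}

\title{When Sticky Rules Come Unstuck:\\ Restricted Chase Termination on a Given Database}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sticky existential rules are a standard ontology language with first-order rewritable query answering. It has not been known whether one can decide if their restricted chase terminates on a given database. This paper settles the question. For rules with several head atoms the problem is $\Pi^1_1$-complete, and thus as hard as for arbitrary existential rules. Hardness holds for one fixed set of ten rules without joins, of which nine are linear and one is a Cartesian product. For sticky rules with a single head atom the problem is decidable. The lower bound adapts a declarative encoding of message passing, based on choice and causality, so that infinite fair chase derivations correspond to fair runs of a machine with a message queue.
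\end{abstract}

\noindent\textbf{Keywords:} existential rules, sticky rules, restricted chase, fairness, message passing

\section{Introduction}

The chase extends a database until it satisfies a set of existential rules, also called tuple-generating dependencies. It is a basic tool in data exchange and in reasoning with ontologies \cite{fkmp,dnr}. The \emph{restricted} chase applies a rule only where the rule is violated. It may still run forever, and whether it does can depend on the order of applications. Before chasing a database, one would therefore like to know whether every fair order terminates.

For arbitrary rules this problem is $\Pi^1_1$-complete \cite{cglt}. Research on termination has accordingly turned to the classes with decidable query answering, chiefly linear, guarded and sticky rules. Sticky rules \cite{cgp} restrict joins so severely that every conjunctive query can be answered by a first-order query on the input. The termination results known for them are all decidability results. For the restricted chase they cover only single-head rules, and only the question whether the chase terminates on all databases \cite{gmp}. Multi-head sticky rules are listed as an open case in \cite{gmp,lm}. To our knowledge, termination on a given database has been open for sticky rules with either kind of head.

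\paragraph{Results}
We answer the question for a given database in both cases. A rule is \emph{joinless} if no variable occurs twice in its body. Every set of joinless rules is sticky.

\begin{theorem}\label{thm:multi}
There is a set $\Sig$ of ten joinless rules, nine of them linear, such that the set of databases on which the restricted chase with $\Sig$ terminates is $\Pi^1_1$-complete.
\end{theorem}

\begin{theorem}\label{thm:single}
Given a database $D$ and a sticky set $\Sigma$ of single-head rules, it is decidable whether the restricted chase with $\Sigma$ terminates on $D$.
\end{theorem}

The lower bound also holds if the database is fixed and the rules vary, and for termination on all source instances of a data exchange setting (Corollary~\ref{cor:variants}).

\paragraph{Message passing without joins}
Our starting point is the work of Ameloot et al.~\cite{ameloot}. They capture the fair runs of a distributed system by the stable models of a logic program, using three groups of rules. The first generates candidate deliveries and chooses among them. The second maintains a happens-before relation and rejects candidates that contradict it. The third removes unwanted infinite behavior.

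We follow this plan in a language that has neither negation nor joins. Candidates are generated by a Cartesian product. The check that the restricted chase performs before applying a rule takes the place of negation. The main obstacle is transitivity of happens-before, which is a join. We overcome it by letting the simulated machine write down the transitive closure itself, one atom at a time. The part already written prevents the machine from omitting an atom of the next part. Finally, fairness of the chase forces every message to be delivered after a finite delay.

\paragraph{Outline}
Section~\ref{sec:related} compares the results with earlier work, and Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:rules} builds $\Sig$ in stages. Section~\ref{sec:correct} relates its derivations to runs and proves Theorem~\ref{thm:multi}. Section~\ref{sec:single} proves Theorem~\ref{thm:single}. Section~\ref{sec:discussion} lists remaining questions.

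\section{Related Work}\label{sec:related}

The closest result is by Carral et al.~\cite{cglt}. Sharpening the undecidability theorem of Deutsch et al.~\cite{dnr}, they prove that restricted chase termination is $\Pi^1_1$-complete, both on a given database and on all databases. Their rules simulate a Turing machine by means of joins. They express recurrence with the emergency brake of Kr\"otzsch et al.~\cite{kmr}, which is an atom that fairness eventually forces and that then stops the simulation. Our messages expire in the same manner. For a given database, Theorem~\ref{thm:multi} obtains their lower bound with a fixed rule set and no joins.

Larroque and Mani\`ere \cite{lm} observe that the classes with decidable query answering studied so far had always led to decidability results for termination. They construct a class, designed for the purpose, where query answering is decidable and termination on all databases is not. Theorem~\ref{thm:multi} gives such a separation, for termination on a given database, within one of the standard classes.

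Termination on all databases is decidable for the semi-oblivious chase with sticky rules \cite{cp}. For the restricted chase it is decidable for single-head linear rules \cite{lmtu}, single-head guarded and sticky rules \cite{gmp}, and multi-head linear rules \cite{glmo}. Termination on a given database has been analyzed for the semi-oblivious chase with guarded rules \cite{cgp22}.

Our proof of Theorem~\ref{thm:single} uses the Fairness Theorem of Gogacz et al.~\cite{gmp} and a variant of their caterpillars, which are path-like derivations with side atoms. They may choose a database that supplies the side atoms. We must find these atoms in the chase of the given database, and we do so by a sunflower argument in the style of \cite{er}.

The design of $\Sig$ and several relation names come from \cite{ameloot}, where the choice construction is credited to Sacc\`a and Zaniolo \cite{sz}. Alviano and Pieris \cite{ap} showed that adding stable negation to sticky rules makes query answering undecidable. Our rules have no negation, so query answering stays first-order rewritable. Lastly, Lemma~\ref{lem:completion} makes a derivation fair by postponing the rest of the chase, an idea that also underlies the mixed derivations of \cite{glmo}.

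\section{Preliminaries}\label{sec:prelim}

\subsection{Instances and Rules}

A \emph{term} is a constant or a null. An \emph{instance} is a set of atoms over terms. A \emph{database} is a finite instance without nulls. A \emph{homomorphism} between sets of atoms is a map on their arguments that sends atoms to atoms. We say explicitly when it must fix certain terms.

A \emph{rule} has the form $B\to\exists\bar z\,H$. The \emph{body} $B$ and the \emph{head} $H$ are nonempty finite sets of atoms over variables, and $\bar z$ lists the variables of $H$ that are not in $B$. The variables common to $B$ and $H$ form the \emph{frontier}. A rule is \emph{linear} if $|B|=1$ and \emph{single-head} if $|H|=1$. Rule sets are finite.

The \emph{marked} body variables of a rule set are defined inductively \cite{cgp}. A body variable $x$ of a rule is marked if that rule has a head atom $\alpha$ such that
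\begin{itemize}
\item $x$ does not occur in $\alpha$; or
\item some body atom of some rule has the predicate of $\alpha$, and has marked variables at all positions where $\alpha$ has $x$.
\end{itemize}
The set is \emph{sticky} if no marked variable occurs twice in a body.

\subsection{Restricted Chase}

A \emph{trigger} on an instance $I$ is a pair $(\sigma,h)$ of a rule and a homomorphism from its body to $I$. It is \emph{satisfied} in an instance $J$ if the restriction of $h$ to the frontier extends to a homomorphism from the head to $J$. It is \emph{active} on $I$ if it is not satisfied in $I$. To \emph{apply} it, we extend $h$ by distinct fresh nulls for the existential variables and add the image of the whole head.

A \emph{derivation} from $D$ is a finite or infinite sequence $D=I_0\subseteq I_1\subseteq\cdots$ in which each step applies an active trigger. It is \emph{fair} if every trigger on some $I_n$ is satisfied in some $I_m$. Equivalently, $\bigcup_n I_n$ is a model of the rules. The chase \emph{terminates on $D$} if there is no infinite fair derivation from $D$.

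Being an infinite fair derivation is an arithmetical property of a sequence, so termination is in $\Pi^1_1$. Up to the names of nulls, the finite derivations from $D$ form a computable, finitely branching tree. By K\"onig's lemma, it is therefore semi-decidable whether $D$ has no infinite derivation at all.

\subsection{Queue Machines}

A \emph{queue machine} is a process that sends messages to itself over a first-in first-out channel. Formally, $M=(Q,\Gamma,\Delta,q_0)$ has finite disjoint sets $Q$ of states and $\Gamma$ of letters, a nonempty set $\Delta$ of transitions, and an initial state $q_0$. A \emph{configuration} is a pair in $Q\times\Gamma^*$. There are two kinds of transitions:
\begin{itemize}
\item a \emph{send} $(p,!\gamma,p')$ leads from $(p,u)$ to $(p',u\gamma)$;
\item a \emph{receive} $(p,?\gamma,p')$ leads from $(p,\gamma u)$ to $(p',u)$.
\end{itemize}
A \emph{run} is an infinite sequence of transitions that can be executed from $q_0$ and the empty queue. Every run has infinitely many sends. A run is \emph{fair} if every message is eventually received, that is, if it has infinitely many receives.

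The next lemma is an instance of the familiar link between fairness and unbounded nondeterminism \cite{harel}.

\begin{lemma}\label{lem:queue}
It is $\Sigma^1_1$-hard to decide whether a queue machine has a fair run, and $\Pi^0_1$-hard to decide whether it has a run.
\end{lemma}

\begin{proof}
A queue machine simulates a deterministic Turing machine step by step, by rotating the tape contents through its queue \cite{bz}. This gives the second statement.

For the first, let $A$ be a $\Sigma^1_1$ set. By Kleene's normal form \cite{rogers}, one can compute from $x$ a total decision procedure for a tree $T_x\subseteq\mathbb N^*$ that has an infinite branch if and only if $x\in A$. Our machine keeps a sequence of unary numbers in its queue, initially the empty sequence, and repeats two phases. In the first phase it appends a number, by a nondeterministic loop that only sends. In the second phase it reads the queue and runs the decision procedure, retaining a copy of the sequence. It gets stuck if the sequence is not in $T_x$.

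A run that stays in one first phase forever is unfair. Every other run completes infinitely many second phases, so it is fair and follows an infinite branch. Conversely, every infinite branch gives such a run.
\end{proof}

\section{Joinless Rules for Message Passing}\label{sec:rules}

Section~\ref{sub:notation} encodes a queue machine $M$ as a database $D_M$. Section~\ref{sub:choice} gives rules that choose one step at a time. Section~\ref{sub:causal} makes these steps respect the order of messages, and Section~\ref{sub:delay} explains why messages cannot wait forever. The rules do not depend on $M$.

\subsection{Notation and Input Database}\label{sub:notation}

We use the following tuples of distinct variables:
\[
\bar x=(w,q,f,a,t),\qquad \bar y=(b,\ell,p,i,o,p').
\]
The machine is described by an atom $\ctl(e,\bar x)$. Here $e$ is a \emph{ticket}, which permits one step, and $q$ is the state. Variable $f$ holds the message received last, $t$ holds the message sent last, and $a$ is a cursor that moves over the messages. Variable $w$ carries a special constant $\bot$.

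An atom $\msg(b,\ell,\bot)$ says that message $b$ has letter $\ell$. An atom $\trans(p,i,o,p')$ describes a transition with input $i$ and output $o$. Relation $\before$ is the happens-before relation on messages, and $\clash$ lists forbidden pairs. In particular, $\clash(b,\bot)$ says that message $b$ is no longer available.

The constants of $D_M$ are the states, the letters, and three further constants $c_0$, $\nil$ and $\bot$. Its atoms are:
\begin{itemize}
\item $\ctl(c_0,\bot,q_0,c_0,c_0,c_0)$, $\msg(c_0,\nil,\bot)$ and $\clash(c_0,\bot)$;
\item $\test(\bot,\bot,\bot,\bot,\bot)$, $\before(\bot,\bot)$ and $\clash(\bot,\bot)$;
\item $\trans(p,\nil,\gamma,p')$ for each $(p,!\gamma,p')\in\Delta$;
\item $\trans(p,\gamma,\nil,p')$ for each $(p,?\gamma,p')\in\Delta$;
\item $\clash(q,p)$ for all distinct $q,p\in Q$;
\item $\clash(\gamma,d)$ for all $\gamma\in\Gamma$ and $d\in\Gamma\cup\{\nil,\bot\}$ with $d\neq\gamma$.
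\end{itemize}

\subsection{Choice}\label{sub:choice}

\subsubsection{Rules}

There are three \emph{commands}: $\send$, $\scan$ and $\recv$. Each command $\kappa$ has a set $T_\kappa$ of \emph{tests} and a set $E_\kappa$ of \emph{effects}, listed in Section~\ref{sub:causal}. Tests are atoms of two forms:
\[
\gap(u,v):=\test(e,u,v,w,w),\qquad \ban(u,v):=\test(e,w,w,u,v).
\]
For $\bar v=(v_1,\dots,v_5)$, let $\Other(e,\bar v)$ abbreviate
\[
\test(e,v_1,v_3,v_4,v_5),\ \before(v_1,v_2),\ \before(v_2,v_3),\ \clash(v_4,v_5).
\]
The set $\Sig$ consists of the product rule
\begin{equation}\label{eq:cand}
\ctl(e,\bar x),\ \msg(b,\ell,w'),\ \trans(p,i,o,p')\to\cand(e,\bar x,\bar y)
\end{equation}
and, for each command $\kappa$, the three linear rules
\begin{align}
\cand(e,\bar x,\bar y)&\to\ready_\kappa(e,\bar x,\bar y),\ \chosen_\kappa(w,\bar x,\bar y),\ T_\kappa,\label{eq:ready}\\
\ready_\kappa(e,\bar x,\bar y)&\to\exists z,\bar v\ \ \chosen_\kappa(z,\bar x,\bar y),\ \Other(e,\bar v),\label{eq:choose}\\
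\chosen_\kappa(z,\bar x,\bar y)&\to E_\kappa.\label{eq:effect}
\end{align}
All ten rules are joinless, and only the rules~\eqref{eq:choose} create nulls.

\subsubsection{Semantics}

We call an application of \eqref{eq:choose} a \emph{choice step}. We call the $\chosen_\kappa$-atom added by \eqref{eq:ready} a \emph{decoy}. Its purpose is to satisfy the first head atom of \eqref{eq:choose} in advance.

A term $e$ is \emph{spent} in an instance $I$ if $I\models\exists\bar v\,\Other(e,\bar v)$. A test $\gap(u,v)$ \emph{fails} in $I$ if $I$ contains $\before(u,d)$ and $\before(d,v)$ for some $d$. A test $\ban(u,v)$ \emph{fails} in $I$ if $I$ contains $\clash(u,v)$.

Claim~\ref{cl:choice} below shows that a choice step is possible exactly when its ticket is unspent. A ticket is spent by a choice step, and also by a failing test. So each ticket selects at most one candidate, and this candidate must pass its tests.

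\subsubsection{Remaining Problem}

Rule~\eqref{eq:cand} offers every message ever sent. We need to select the successor of $f$, but a test can only reject a message on positive evidence. Suppose that $\before$ related only consecutive messages. Then $\gap(f,b)$ would reject the second message after $f$, but not the third. Hence $\before$ must be transitive on the pending messages, and the usual transitivity rule is not sticky.

\subsection{Causality}\label{sub:causal}

\subsubsection{Rules}

The following table completes the definition of $\Sig$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$\kappa$ & Tests $T_\kappa$ & Effects $E_\kappa$\\
\hline
$\send$ & $\gap(a,t)$, & $\ctl(z,w,p',f,f,z)$, $\msg(z,o,w)$,\\
 & $\ban(q,p)$, $\ban(i,w)$ & $\before(f,z)$, $\before(t,z)$\\
\hline
$\scan$ & $\gap(a,b)$, & $\ctl(z,w,q,f,b,t)$,\\
 & $\ban(b,w)$, $\ban(b,t)$ & $\before(b,t)$, $\clash(b,t)$\\
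\hline
$\recv$ & $\gap(a,t)$, $\gap(f,b)$, & $\ctl(z,w,p',b,a,t)$,\\
 & $\ban(b,w)$, $\ban(q,p)$, $\ban(\ell,i)$ & $\clash(b,w)$
\end{tabular}
\end{center}

The null $z$ is the next ticket, and after a $\send$ it also names the new message. A $\send$ moves the cursor back to $f$. Each $\scan$ then advances the cursor by one message and relates that message to the new one. The test $\gap(a,t)$ suspends the machine until the scanning is complete.

\begin{example}
Suppose that $c_1,\dots,c_4$ have been sent and none has been received. Just after $c_4$ is sent, $\before$ is transitive on $c_0,\dots,c_3$. It also contains $(c_0,c_4)$ and $(c_3,c_4)$, and the cursor is at $c_0$. Paths of length two lead from $c_0$ to each of $c_2$, $c_3$ and $c_4$. So the only possible command is a $\scan$ of $c_1$, which adds $\before(c_1,c_4)$. A $\scan$ of $c_2$ is forced in the same way. Now $\before$ is transitive on $c_0,\dots,c_4$, and the machine may continue.
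\end{example}

\subsubsection{Semantics}

Rule~\eqref{eq:effect} also applies to decoys, so the effects of rejected candidates appear too. The next claim limits what they can contain.

\begin{claim}\label{cl:shape}
Let $I$ be obtained from $D_M$ by applying triggers of $\Sig$, active or not, possibly infinitely often.
\begin{enumerate}
\item[(a)] Every trigger on $I$ maps $w$ to $\bot$. So decoys have first argument $\bot$, as do the $\ctl$- and $\msg$-atoms that \eqref{eq:effect} derives from them.
\item[(b)] Every $\clash$-atom of $I$ with first argument in $Q\cup\Gamma\cup\{\nil\}$ belongs to $D_M$.
\end{enumerate}
\end{claim}

\begin{proof}
The value of $w$ is $\bot$ in the $\ctl$-atom of $D_M$, and every rule passes it on unchanged. This gives (a). Consequently the first argument of a $\msg$-atom is $c_0$, $\bot$ or a null, and the same holds for every value of $b$. The first argument of a derived $\clash$-atom is a value of $b$ or a fresh null, which gives (b).
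\end{proof}

\begin{claim}\label{cl:choice}
Let $I$ occur in a derivation from $D_M$, and consider a trigger of a rule~\eqref{eq:choose} on $I$ with ticket $e$. The trigger is active if and only if $e$ is unspent. If it is active, none of its tests fails in $I$, and applying it spends $e$.
\end{claim}

\begin{proof}
The body atom was added by \eqref{eq:ready}, together with the decoy and the tests. The two parts of the head of \eqref{eq:choose} share no existential variable, and the decoy satisfies the first part. So the head is satisfied exactly when $e$ is spent. A failing $\gap$-test, together with $\clash(\bot,\bot)$, gives a match of $\Other(e,\bar v)$. So does a failing $\ban$-test, together with $\before(\bot,\bot)$. Finally, applying the trigger adds such a match.
\end{proof}

\subsection{Finite Delay}\label{sub:delay}

We must still exclude runs that eventually stop receiving. No further rule is needed, because the decoys make every message expire.

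\begin{claim}\label{cl:expire}
If $\msg(c,\gamma,\bot)$ appears in a fair derivation from $D_M$, then so does $\clash(c,\bot)$.
\end{claim}

\begin{proof}
The union of the derivation is a model. By \eqref{eq:cand}, it contains a candidate with $b=c$. By \eqref{eq:ready} for $\recv$, it contains the decoy of that candidate. By \eqref{eq:effect} for $\recv$, it contains $\clash(c,\bot)$.
\end{proof}

An expired message cannot be scanned, so the simulation gets stuck if a pending message expires. On the other hand, a derivation can postpone each expiry until the message has been received.

\section{Correctness}\label{sec:correct}

We now show that $\Sig$ admits the intended infinite behavior and no other.

\begin{theorem}\label{thm:corr}
Let $M$ be a queue machine.
\begin{enumerate}
\item[(i)] If $M$ has a run, there is an infinite derivation from $D_M$ with $\Sig$. If $M$ has a fair run, there is an infinite fair derivation.
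\item[(ii)] Every infinite derivation from $D_M$ with $\Sig$ determines a run of $M$. If the derivation is fair, so is the run.
\end{enumerate}
\end{theorem}

Section~\ref{sub:snapshots} introduces the bookkeeping used in both directions. Items (i) and (ii) are proved in Sections~\ref{sub:run-to-der} and~\ref{sub:der-to-run}, and Section~\ref{sub:hardness} draws the conclusions.

\subsection{Snapshots and Moves}\label{sub:snapshots}

A \emph{snapshot} consists of a state $q$, distinct nulls $c_1,\dots,c_n$, letters $\gamma_1,\dots,\gamma_n$, and numbers $r,k\in\{0,\dots,n\}$ with
\begin{equation}\label{eq:cursor}
k\ge\min(r,n-1).
\end{equation}
It represents the configuration $(q,\gamma_{r+1}\cdots\gamma_n)$. Its \emph{control atom} with ticket $e$ is $\ctl(e,\bot,q,c_r,c_k,c_n)$. The initial snapshot has state $q_0$ and $n=r=k=0$. There are three \emph{moves}:
\begin{itemize}
\item A $\scan$ move requires $r\le k<n$. It increments $k$.
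\item A $\send$ move requires $k\ge n-1$ and a transition $(q,!\gamma,q')$. It appends a new null with letter $\gamma$, sets $k$ to $r$, and enters state $q'$.
\item A $\recv$ move requires $k\ge n-1$, $r<n$ and a transition $(q,?\gamma_{r+1},q')$. It increments $r$ and enters state $q'$.
\end{itemize}
Moves preserve \eqref{eq:cursor}. Only finitely many $\scan$ moves can occur in a row. So an infinite sequence of moves from the initial snapshot determines a run of $M$.

\subsection{Run to Derivation}\label{sub:run-to-der}

We first build a derivation that applies only the intended triggers. We then insert the other triggers late enough to do no harm.

\subsubsection{Intended Derivation}

Fix a run of $M$. We turn it into a sequence of moves. If $k\le n-2$, we scan; this is allowed because \eqref{eq:cursor} gives $r\le k$. Otherwise we perform the next transition of the run.

For each move we apply \eqref{eq:cand}, \eqref{eq:ready}, \eqref{eq:choose} and \eqref{eq:effect} once, in this order, with the command of the move. Rule~\eqref{eq:effect} is applied to the atom created by the choice step. In \eqref{eq:cand} we use the current control atom and the following atoms:
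\begin{itemize}
\item for $\scan$, the message $c_{k+1}$ and any transition;
\item for $\send$, the message $c_0$ and the transition of the run;
\item for $\recv$, the message $c_{r+1}$ and the transition of the run.
\end{itemize}
The effects then contain the control atom of the next snapshot, with the new null $z$ as its ticket.

These triggers are active. Those of \eqref{eq:cand}, \eqref{eq:ready} and \eqref{eq:effect} add, respectively, the first $\cand$-atom with the current ticket, the first $\ready_\kappa$-atom with that ticket, and the first $\ctl$-atom with the next ticket. At the choice step, the only $\test$-atoms with the current ticket as first argument are those of $T_\kappa$. So it suffices to check that none of them fails.

By induction on the moves, the instance built so far has two properties:
\begin{itemize}
\item every $\before$-atom that mentions one of $c_0,\dots,c_n$ has the form $\before(c_j,c_m)$ with $j<m$;
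\item $\clash(c_j,\bot)$ is present only if $j\le r$, and $\clash(c_j,c_n)$ only if $j\le k$.
\end{itemize}
For the first property, note that we never scan $c_n$. Every $\gap$-test that we use has the form $\gap(c_j,c_m)$ with $m\le j+1$, so it does not fail. The tests $\ban(b,w)$ and $\ban(b,t)$ do not fail, by the second property. The remaining tests have the form $\ban(q,q)$, $\ban(\gamma,\gamma)$ or $\ban(\nil,\bot)$, and they do not fail by Claim~\ref{cl:shape}(b). This proves the first statement of (i).

\subsubsection{Fair Derivation}

The following lemma holds for any rule set.

\begin{lemma}\label{lem:completion}
Let $P_0\subseteq P_1\subseteq\cdots$ be an infinite derivation with triggers $\pi_1,\pi_2,\dots$, and let $U$ be a countable model of the rules that contains every $P_s$. Suppose that for each finite $F\subseteq U$, the trigger $\pi_s$ is active on $P_{s-1}\cup F$ for all but finitely many $s$. Then there is an infinite fair derivation from $P_0$.
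\end{lemma}

\begin{proof}
Enumerate $U$. Choose $1=s_0<s_1<\cdots$ such that, for $s\ge s_j$, trigger $\pi_s$ is active on $P_{s-1}$ together with the first $j$ atoms of $U$. For $s_j\le s<s_{j+1}$, call this instance $U_s$. The instances $U_s$ increase, and their union is $U$.

We build the new derivation in stages. Stage $s$ starts with a finite instance $J\supseteq P_{s-1}$ and a homomorphism $g\colon J\to U_s$ that fixes the terms of $P_{s-1}$. The other terms of $J$ are auxiliary nulls, which we take outside $U$. Initially $J=P_0$ and $g$ is the identity.

We go through the finitely many triggers $(\sigma,h)$ that exist at the start of the stage. If $(\sigma,h)$ is still active and $(\sigma,g\circ h)$ is satisfied in $U_s$, we apply $(\sigma,h)$ with auxiliary nulls. We then extend $g$ by sending these nulls to the witnesses in $U_s$.

After this, $\pi_s$ is active, since $g$ would send a match of its head to a match in $U_s$. We apply it with the nulls that it created in the original derivation. These do not yet occur in $J$, and we extend $g$ to them by the identity. This establishes the conditions for stage $s+1$.

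The derivation is infinite. Let $(\sigma,h)$ be any trigger arising in it. The values of $g$ never change, and $U$ is a model, so $(\sigma,g\circ h)$ is satisfied in $U_s$ for all large $s$. At the end of such a stage, $(\sigma,h)$ is satisfied. Hence the derivation is fair.
\end{proof}

Now suppose that the run is fair. Let $(P_s)$ be the intended derivation. Let $U$ be the model obtained from its union by exhaustively applying all triggers, and let $F\subseteq U$ be finite.

Because the run is fair, $r$ tends to infinity. So do $n$ and, by \eqref{eq:cursor}, $k$. Hence in all but finitely many moves the values of $e$, $z$, $f$, $a$ and $t$ do not occur in $F$. For $\scan$ and $\recv$, neither does the value of $b$.

Consider such a move, and add $F$ to the instance. The triggers of \eqref{eq:cand}, \eqref{eq:ready} and \eqref{eq:effect} stay active, because each adds a new atom containing $e$ or $z$. The set $F$ has no $\test$-atom with the current ticket. It cannot make a $\gap$-test fail, since each of the two $\before$-atoms needed would contain a value of $f$, $a$, $t$ or $b$. Likewise it cannot make $\ban(b,w)$ or $\ban(b,t)$ fail. The other $\ban$-tests do not fail even in $U$, by Claim~\ref{cl:shape}(b). So the ticket is unspent and the choice step stays active.

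Lemma~\ref{lem:completion} now gives an infinite fair derivation, which completes the proof of (i).

\subsection{Derivation to Run}\label{sub:der-to-run}

Fix an infinite derivation from $D_M$. It has infinitely many choice steps, because only finitely many atoms can be formed from finitely many terms. Let $z_s$ be the null that the $s$-th choice step creates for $z$, and put $z_0=c_0$. Let $E^s$ be the set of effects of that step, with its values substituted for the variables.

\subsubsection{Tickets}

\begin{claim}\label{cl:tickets}
The $s$-th choice step has ticket $z_{s-1}$. Just before it, the instance contains $E^1,\dots,E^{s-1}$. Moreover, each of its $\ctl$- and $\msg$-atoms has first argument $\bot$ or belongs to $D_M\cup E^1\cup\dots\cup E^{s-1}$.
\end{claim}

\begin{proof}
We use induction on $s$. Before step $s$, every $\chosen_\kappa$-atom is a decoy or was created by an earlier choice step. With Claim~\ref{cl:shape}(a), this gives the last statement. So the ticket is one of $\bot,z_0,\dots,z_{s-1}$. The term $\bot$ is spent in $D_M$, and the earlier choice steps have spent $z_0,\dots,z_{s-2}$. By Claim~\ref{cl:choice}, the ticket is $z_{s-1}$.

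For $s>1$, a $\ctl$-atom with this ticket can only have been added by applying \eqref{eq:effect} to the atom created in step $s-1$. That application added all of $E^{s-1}$.
\end{proof}

\subsubsection{Construction of Run}

An instance \emph{supports} a snapshot with ticket $e$ if it contains the control atom with that ticket and the following atoms:
\begin{enumerate}
\item[(A1)] $\msg(c_j,\gamma_j,\bot)$ for $1\le j\le n$;
\item[(A2)] $\clash(c_j,\bot)$ for $0\le j\le r$;
\item[(A3)] $\clash(c_j,c_n)$ for $r<j\le k$;
\item[(A4)] $\before(c_j,c_m)$ for $r\le j<m\le n$, provided that $m<n$, or $j\le k$, or $j=n-1$.
\end{enumerate}
These conditions only demand the presence of atoms, so the effects of decoys cannot invalidate them.

\begin{claim}\label{cl:moves}
There are snapshots $S_0,S_1,\dots$, with $S_0$ initial, such that:
\begin{itemize}
\item $S_s$ arises from $S_{s-1}$ by a move with the command of choice step $s$;
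\item the nulls of $S_s$ are those among $z_1,\dots,z_s$ that were created by $\send$ steps;
\item $D_M\cup E^1\cup\dots\cup E^s$ supports $S_s$ with ticket $z_s$.
\end{itemize}
Moreover, every $\scan$ step has $b=c_{k+1}$, where $k$ refers to the preceding snapshot.
\end{claim}

\begin{proof}
The database supports $S_0$ with ticket $c_0$. Assume the claim up to $s-1$, and consider the instance just before step $s$. By Claim~\ref{cl:tickets}, it supports $S_{s-1}$, and the step uses the control atom of $S_{s-1}$. Thus $(f,a,t)=(c_r,c_k,c_n)$. Also, $b$ is one of $\bot,c_0,\dots,c_n$, and $\ell=\gamma_j$ if $b=c_j$ with $j\ge1$. By Claim~\ref{cl:choice}, no test of the step fails.

We use the following consequence of (A4):
\begin{equation}\label{eq:gap}
\gap(c_j,c_m)\text{ fails whenever }r\le j\text{ and }j+2\le m\le n.
\end{equation}
Indeed, $\before(c_j,c_{m-1})$ is present because $m-1<n$. The atom $\before(c_{m-1},c_m)$ is present because $m<n$ or $m-1=n-1$.

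If $k\le n-2$, then $r\le k$ by \eqref{eq:cursor}, so $\gap(a,t)$ fails by \eqref{eq:gap}. Hence $\send$ and $\recv$ steps have $k\ge n-1$.

\emph{Scan.} The test $\ban(b,w)$, with (A2) and $\clash(\bot,\bot)$, gives $b=c_j$ for some $j>r$. So $r<n$, and $r\le k$ by \eqref{eq:cursor}. The test $\ban(b,t)$ and (A3) give $j>k$. The test $\gap(a,b)$ and \eqref{eq:gap} give $j\le k+1$. Thus $b=c_{k+1}$, and a $\scan$ move is allowed. The effects supply the new control atom and the atoms that (A3) and (A4) require for $k+1$.

\emph{Send.} The test $\ban(q,p)$ gives $p=q$, and $\ban(i,w)$ gives $i=\nil$. So the transition is $(q,!o,p')$, and a $\send$ move with $c_{n+1}=z_s$ is allowed. Since $k\ge n-1$, condition (A4) already provides $\before(c_j,c_m)$ for all $r\le j<m\le n$. The new snapshot has $k=r$, so (A4) additionally requires only $\before(c_r,c_{n+1})$ and $\before(c_n,c_{n+1})$. These are effects, as are the new message and control atoms. Condition (A2) is unchanged, and (A3) becomes vacuous.

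\emph{Receive.} As for a scan, $b=c_j$ for some $j>r$. The test $\gap(f,b)$ and \eqref{eq:gap} give $j=r+1$. The tests $\ban(q,p)$ and $\ban(\ell,i)$ give $p=q$ and $i=\gamma_{r+1}$. So the transition is $(q,?\gamma_{r+1},p')$, and a $\recv$ move is allowed. The effects supply the new control atom and $\clash(c_{r+1},\bot)$. Nothing else is newly required.
\end{proof}

By Section~\ref{sub:snapshots}, these moves determine a run of $M$.

\subsubsection{Fair Run}

Suppose that the derivation is fair and the run is not. Then $r$ is eventually constant, while $n$ tends to infinity. By Claim~\ref{cl:expire}, the atom $\clash(c_{r+1},\bot)$ appears at some point.

Take a later $\send$ step after which $n\ge r+2$. It sets $k=r$. The next move must be a scan, because the other moves need $k\ge n-1$. By Claim~\ref{cl:moves}, this step has $b=c_{r+1}$. Its test $\ban(b,w)$ therefore fails, contradicting Claim~\ref{cl:choice}. This proves (ii).

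\subsection{Undecidability}\label{sub:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The database $D_M$ is computable from $M$. By Theorem~\ref{thm:corr}, the chase terminates on $D_M$ if and only if $M$ has no fair run. Lemma~\ref{lem:queue} gives $\Pi^1_1$-hardness, and membership was noted in Section~\ref{sec:prelim}.
\end{proof}

In data exchange \cite{fkmp}, the input databases range over designated \emph{source} predicates, which do not occur in rule heads.

\begin{corollary}\label{cor:variants}
The following hold.
\begin{enumerate}
\item[(a)] For joinless rule sets, termination on the fixed database $\{\src(c)\}$ is $\Pi^1_1$-complete.
\item[(b)] For joinless rule sets, termination on all databases over the source predicates is $\Pi^1_1$-complete.
\item[(c)] The set of databases that have no infinite derivation with $\Sig$, fair or unfair, is $\Sigma^0_1$-complete.
\end{enumerate}
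\end{corollary}

\begin{proof}
For (a) and (b), let $\src$ be the only source predicate. Add to $\Sig$ a rule with body $\src(x)$ whose head is $D_M$, with the constants replaced by distinct existential variables. On the empty database nothing happens. On any other source database, the first step adds a copy of $D_M$. The new rule has an empty frontier, so it is never active again. The rest of the derivation is a derivation with $\Sig$ from this copy. This gives hardness, and quantifying over finite databases preserves membership in $\Pi^1_1$.

Item (c) follows from Theorem~\ref{thm:corr}, Lemma~\ref{lem:queue} and the semi-decidability noted in Section~\ref{sec:prelim}.
\end{proof}

\section{Single-Head Rules}\label{sec:single}

We now prove Theorem~\ref{thm:single}. Fix a database $D$ and a sticky set $\Sigma$ of single-head rules. Let $\rho$ be the largest arity of their predicates.

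The Fairness Theorem \cite{gmp} states that if a database has an infinite derivation with a set of single-head rules, then it has an infinite fair one. So we may ignore fairness, and termination is semi-decidable. It remains to show that an infinite derivation exists exactly when there is a finite certificate that can be checked effectively.

\subsection{Certificates}

Let $C$ be a finite set of terms. A \emph{pointed atom} is a pair $(\alpha,\nu)$, where $\nu\notin C$ is a term of the atom $\alpha$. Two atoms, or two pointed atoms, have the same \emph{type} if they differ by a bijective renaming that fixes $C$ pointwise. There are finitely many types.

\begin{definition}
A \emph{segment} consists of atoms $\alpha_0,\dots,\alpha_m$ with $m\ge1$, triggers $\pi_1,\dots,\pi_m$, and terms $\nu,\mu\notin C$, subject to the following conditions.
\begin{enumerate}
\item[(B1)] Trigger $\pi_j$ maps one body atom to $\alpha_{j-1}$. The images of its other body atoms are called \emph{legs}. Applying $\pi_j$ yields $\alpha_j$. The nulls it creates lie outside $C$ and occur in no leg and no earlier atom.
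\item[(B2)] No two of $\alpha_0$ and the legs, counted with multiplicity, share a term outside $C$.
\item[(B3)] The term $\nu$ occurs in $\alpha_0$ and is the value of a frontier variable in every $\pi_j$. The term $\mu$ is a null created by $\pi_m$.
\item[(B4)] Trigger $\pi_j$ is not satisfied in $\{\alpha_0,\dots,\alpha_{j-1}\}$.
\end{enumerate}
The \emph{start type} of the segment is the type of $(\alpha_0,\nu)$, and its \emph{end type} is the type of $(\alpha_m,\mu)$.
\end{definition}

An instance \emph{supplies an atom $N$ times} if it contains a list of $N$ atoms of that atom's type, no two of which share a term outside $C$. An atom with all its terms in $C$ may be repeated in the list.

\begin{definition}
A \emph{certificate} consists of a finite set $C$, a finite set $\mathcal S$ of segments, and a finite derivation from $D$ with last instance $I$, such that:
\begin{itemize}
\item the last step adds an atom $\alpha$ with a fresh null $\nu\notin C$;
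\item the type of $(\alpha,\nu)$, and every end type in $\mathcal S$, is a start type in $\mathcal S$;
\item $I$ supplies every leg in $\mathcal S$ at least $\rho L+1$ times, where $L$ is the largest number of legs of a segment in $\mathcal S$.
\end{itemize}
\end{definition}

Certificates can be enumerated and checked. The next two subsections show that one exists if and only if there is an infinite derivation from $D$.

\subsection{Certificate to Derivation}

We extend the derivation of the certificate forever. We maintain a pointed atom $(\alpha,\nu)$ in the current instance whose type is a start type in $\mathcal S$, and such that $\nu$ occurs in no other atom.

Take a segment with this start type. Choose in $I$, one after another, an atom of the type of each leg. We require that it shares no term outside $C$ with $\alpha$ or with the atoms chosen before. At most $\rho L$ terms must be avoided, and each of them excludes at most one member of the supplied list. So the choice is possible.

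By (B1) and (B2), we can now apply an isomorphic copy of the segment, starting at $\alpha$ and using fresh nulls. By (B3), an atom that satisfies one of its triggers must contain $\nu$. It is therefore $\alpha$ or an earlier atom of this copy, which (B4) excludes. Hence all the triggers are active. The last one creates a fresh null and restores the invariant.

\subsection{Derivation to Certificate}

Fix an infinite derivation from $D$, and let $X$ be its union.

\subsubsection{An Infinite Path}

Give the terms of $D$ depth $0$. Give a null depth one more than the largest depth of a frontier value in the step that created it, or depth $1$ if the frontier is empty. A rule is applied at most once for each assignment to its frontier. So there are finitely many nulls of each depth, and there are infinitely many nulls in total. By K\"onig's lemma, there are nulls $\nu_0,\nu_1,\dots$ such that $\nu_k$ is a frontier value in the step that creates $\nu_{k+1}$.

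We trace this occurrence of $\nu_k$ backwards. Choose a body position of the frontier variable that carries it. This is a position in an atom added by an earlier step. In that step, the head variable at this position is either the existential variable for $\nu_k$ or again a frontier variable. In the second case we repeat.

This gives a finite path of atoms from the atom that introduced $\nu_k$ to the atom that introduced $\nu_{k+1}$. We call it \emph{stretch $k$}. Together, the stretches form an infinite path in which each atom is used in the body of the step that adds the next one.

Suppose that a term is the value of an unmarked variable in a step of this path. By the definition of marking, it is also the value of an unmarked variable in the next step. Each step has at most $\rho$ such values, since they all occur in its head atom. So the set $C_0$ of all these values along the path is finite. By stickiness, every variable that is repeated in a body takes its value in $C_0$ in each step of the path.

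\subsubsection{Supply of Legs}

For a finite set $C\supseteq C_0$, a \emph{folding} is a map on terms that fixes $C$ pointwise and sends no term outside $C$ into $C_0$.

\begin{claim}\label{cl:sunflower}
There is a finite set $C\supseteq C_0$ such that every $\beta\in X$ is the image under a folding of an atom $\beta'$ that $X$ supplies arbitrarily many times.
\end{claim}

\begin{proof}
Partition $X$ according to the predicate, the equalities between arguments, and the terms of $C_0$ at each position. Each of these finitely many classes has a \emph{template}. This is an atom with some fixed terms and some variables, from which the members arise by injective substitutions that avoid $C_0$.

Call a class \emph{finished} if its template has no variables, or if it has infinitely many members whose substitutions have pairwise disjoint ranges. In an unfinished class, a maximal family with pairwise disjoint ranges is finite. Every member of the class assigns to some variable one of the finitely many terms in these ranges. Split the class according to one such variable and term, and replace the variable by the term in the template. This gives finitely many classes with fewer variables. After at most $\rho$ rounds, all classes are finished.

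Let $C$ consist of $C_0$ and the fixed terms of all templates. For $\beta\in X$, let $\beta'$ be the template of its class, with distinct new terms for the variables. The substitution for $\beta$ gives the folding. If the template has variables, all but finitely many members of the disjoint family assign only terms outside $C$. These members have the type of $\beta'$. If it has no variables, then $\beta'=\beta$ has all its terms in $C$.
\end{proof}

\subsubsection{Construction of Certificate}

Take $C$ from Claim~\ref{cl:sunflower}. Discard finitely many initial stretches, so that each remaining $\nu_k$, and each null created in a remaining stretch, lies outside $C$.

A pointed atom $(\alpha',\nu')$ is a \emph{lift} of stretch $k$ if some folding $g$ maps $\alpha'$ to the first atom of the stretch, and $\nu'$ is the only term of $\alpha'$ that $g$ maps to $\nu_k$. This property depends only on the type. The first atom of the stretch, pointed at $\nu_k$, is itself a lift.

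\begin{claim}\label{cl:lift}
Every lift of stretch $k$ starts a segment that ends in a lift of stretch $k+1$.
\end{claim}

\begin{proof}
We copy the steps of the stretch in order, extending $g$ as we go. Consider a step $(\sigma,h)$. For its body atom on the path we use the copy already constructed. For each other body atom, with image $\beta$, we use the atom $\beta'$ of Claim~\ref{cl:sunflower}, with entirely new terms outside $C$.

These atoms give a match $h'$ of the body with $g\circ h'=h$. Indeed, a variable that occurs once imposes no constraint. A repeated variable has its value under $h$ in $C_0$, and this value is its own only preimage under a folding. We apply $(\sigma,h')$ and let $g$ send the new nulls to those of the original step. The latter lie outside $C$, so $g$ remains a folding.

Conditions (B1) and (B2) hold by construction. The term $\nu'$ starts at the traced position of $\nu_k$, and it follows the traced frontier variables. Let $\mu$ be the null of the last step that corresponds to $\nu_{k+1}$. Then (B3) holds, and the last atom, pointed at $\mu$, is a lift of stretch $k+1$.

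Finally, suppose that a copied trigger were satisfied by an earlier atom of the copied path. Applying $g$, the original trigger would be satisfied by an earlier atom of the stretch, although it was active. This proves (B4).
\end{proof}

For each type that is a lift of some remaining stretch, choose one segment by Claim~\ref{cl:lift}. This gives a finite set $\mathcal S$ in which every end type is a start type. Each of its finitely many legs is supplied arbitrarily many times by $X$. So some finite prefix of the derivation supplies each leg $\rho L+1$ times. Extend this prefix up to the step that creates $\nu_k$, for a sufficiently large $k$. The result is a certificate.

Both termination and non-termination are thus semi-decidable, and Theorem~\ref{thm:single} follows.

\section{Discussion}\label{sec:discussion}

For sticky rules, the decidability of restricted chase termination on a given database depends on the shape of the heads. With several head atoms, the satisfaction check evaluates joins that stickiness forbids in bodies, and it can both reject a candidate and make a choice exclusive. One Cartesian product then suffices for reliable message passing. With one head atom, every infinite derivation can be replaced by one that repeats finitely many segments.

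The reduction relies on an initial database with a single unspent ticket. It covers all source instances, but it says nothing about termination on all databases over the full schema, which is the version studied in \cite{gmp,glmo}. It also depends on the order of rule applications, so it does not apply to the core chase. Termination of the core chase for sticky rules is listed as open in \cite{lm}.

Two quantitative questions remain. The algorithm of Section~\ref{sec:single} runs two searches in parallel, and we have not bounded its complexity. Also, $\Sig$ has heads of up to seven atoms and predicates of arity up to twelve. We do not know whether heads of two atoms, or binary predicates, already give undecidability.

\end{document}
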